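\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathfrak B}
\newcommand{\Hc}{\mathcal H}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\st}{{\ast}}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\Proof}{\noindent{\it Proof.}\ \ }
\newcommand{\qed}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\title{\Large\bf A counterexample to the positivity conjecture\\ for the $q$-Brauer algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
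We disprove the conjecture of Cui and Shen on the positivity of the canonical basis of the $q$-Brauer algebra $\B_n(q,z)$. For every $n\geq 8$ both the coefficients of this basis and its structure constants fail to be positive, and every negative integer occurs as a coefficient for some $n$. We also prove that the coefficients of the dual canonical basis have alternating signs for all $n$.
\end{abstract}

\section{Introduction}

The Kazhdan--Lusztig basis of the Hecke algebra $\Hc_n$ of the symmetric group has two well-known positivity properties. Its coefficients with respect to the standard basis and its structure constants are Laurent polynomials with nonnegative coefficients; see \cite{kl1}, \cite{kl2}.

The Brauer algebra has a deformation which contains $\Hc_n$ and commutes with the action of the coideal subalgebra ${\rm U}'_q(\mathfrak o_m)$ of ${\rm U}_q(\mathfrak{gl}_m)$ on tensor space. An algebra of this kind was introduced by Molev~\cite{mo}. The version $\B_n(q,z)$ known as the {\it $q$-Brauer algebra\/} is due to Wenzl~\cite{w}. Its structure and representations were studied further by Nguyen~\cite{n}, Rui, Si and Song~\cite{rss}, and Salmasian, Savage and Shen~\cite{sss}.

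Cui and Shen~\cite{cs} constructed a bar involution and a canonical basis of $\B_n(q,z)$ which extends the Kazhdan--Lusztig basis of $\Hc_n$. They conjectured that it has the same positivity properties, and checked this for $n=2,3$.

In this paper we show that the conjecture is false for every $n\geq8$. We compute a canonical basis element of $\B_8(q,z)$ completely, and one of its coefficients is
\[
-q^{-1}+q^{-3}+3q^{-5}+q^{-7}.
\]
This also produces a structure constant equal to $-1$. Neither quantity depends on $z$, and changing the signs of basis elements does not restore positivity. We then show that the expected behaviour of the coefficients does hold for the dual canonical basis. We do not know whether the conjecture holds for $4\leq n\leq7$.

The Hecke algebra modules which occur here are quasiparabolic in the sense of Rains and Vazirani~\cite{rv}. Canonical bases of such modules were studied by Marberg~\cite{ma}, who noted that negative coefficients can occur in that generality. For diagrams without vertical edges, the one-sided coefficients below are his polynomials for fixed-point-free involutions, and we claim no priority for that special case. Our example was suggested by the negative structure constant found by Tsuchioka~\cite{t} in the canonical basis of type $C_3$, although the proof does not use it. The argument for the dual basis follows the geometric method of \cite{kl2} and \cite{lv}.

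\section{The $q$-Brauer algebra and its canonical basis}\label{sec:alg}

An {\it $n$-diagram\/} is a perfect matching of the top vertices $1,\dots,n$ and the bottom vertices $1',\dots,n'$. An edge is {\it horizontal\/} if its ends lie in the same row, and {\it vertical\/} otherwise. Let $I_{k,n}$ be the set of diagrams with $k$ horizontal edges in each row. The transposition $s_i=(i,i+1)$ acts on the left by permuting top vertices and on the right by permuting bottom vertices.

The {\it length\/} $\ell(d)$ of a diagram is the number of crossing pairs of vertical edges, plus a contribution from each row. A row contributes
\begin{itemize}
\item $1$ for each crossing pair of its horizontal edges;
\item $2$ for each nested pair of its horizontal edges;
\item $1$ for each pair of its vertices $i<j$ such that $i$ lies on a vertical edge and $j$ on a horizontal edge.
\end{itemize}
See \cite[Section~1.4]{w} and \cite[Section~2]{cs}. The only diagram of length $0$ in $I_{k,n}$ has the horizontal edges $\{1,2\},\dots,\{2k-1,2k\}$ in both rows. It is denoted by $e_{(k)}$.

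Order the vertices by $1<\dots<n<1'<\dots<n'$, and let $d(i)$ be the partner of $i$ in $d$. Then $s_id=d$ if and only if $d(i)=i+1$. In all other cases $\ell(s_id)=\ell(d)\pm1$, and
\begin{equation}\label{rule}
\ell(s_id)>\ell(d)\quad\Longleftrightarrow\quad d(i)<d(i+1).
\end{equation}

\begin{defin}
The $q$-Brauer algebra $\B_n(q,z)$ is the algebra over $\Q(q,z)$ with generators $H_1,\dots,H_{n-1},e$ and relations
\begin{gather*}
(H_i-q)(H_i+q^{-1})=0,\qquad H_iH_{i+1}H_i=H_{i+1}H_iH_{i+1},\\
H_iH_j=H_jH_i\quad(|i-j|>1),\qquad H_ie=eH_i\quad(i>2),\\
e^2=\frac{z-z^{-1}}{q-q^{-1}}\,e,\qquad H_1e=eH_1=qe,\qquad eH_2e=ze,\\
\kappa e\kappa e=e\kappa e=e\kappa e\kappa,\qquad\text{where}\quad
\kappa=H_2H_3H_1^{-1}H_2^{-1}.
\end{gather*}
\end{defin}

The algebra has a {\it standard basis\/} $\{H_d\}$ indexed by the $n$-diagrams; see \cite{n} and \cite[Section~2]{cs}. Following these papers, we write $e_{(k)}$ also for the basis element attached to the diagram $e_{(k)}$. Put $\A=\Z[q,q^{-1}]$. From now on $\Hc_n$ denotes the $\A$-subalgebra generated by the $H_i$.

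\begin{prop}\label{prop:act}
For every diagram $d$ we have
\begin{equation}\label{act}
H_iH_d=\begin{cases}
H_{s_id}&\text{if }\ \ell(s_id)>\ell(d),\\
qH_d&\text{if }\ s_id=d,\\
H_{s_id}+(q-q^{-1})H_d&\text{if }\ \ell(s_id)<\ell(d).
\end{cases}
\end{equation}
The same formulas hold for right multiplication.
\end{prop}

\Proof For diagrams with the bottom row of $e_{(k)}$ this is Wenzl's module $V_n^{(k)}$ in the normalization of \cite{cs}; see \cite[Proposition~1.4 and Lemma~1.5]{w}. A general standard basis element is obtained from one of these by right multiplication by an element $H_\omega$ which depends only on the bottom row, and the lengths add \cite[Section~2]{cs}. Right multiplication is handled by the anti-automorphism fixing the generators, which reflects diagrams. \qed

The following result is proved in \cite[Section~3]{cs}.

\begin{prop}\label{prop:can}
There is a ring involution of $\B_n(q,z)$ with $\bar q=q^{-1}$, $\bar z=z^{-1}$, $\overline{H_i}=H_i^{-1}$ and $\bar e=e$. It fixes every $e_{(k)}$. For each $d\in I_{k,n}$ there is a unique bar-invariant element
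\[
C_d=H_d+\sum_{d'}p_{d',d}\,H_{d'},\qquad p_{d',d}\in q^{-1}\Z[q^{-1}],
\]
where $d'$ runs over the diagrams in $I_{k,n}$ with $\ell(d')<\ell(d)$.
\end{prop}

The elements $C_d$ form the {\it canonical basis}. It contains the elements $C_i=H_i+q^{-1}$. The conjecture is formulated in the introduction of \cite{cs} without specifying how positivity in $z$ is to be understood. We only need the part which does not involve $z$.

\begin{conj}[Cui--Shen]\label{conj}
\begin{itemize}
\item[{\rm(i)}] All the polynomials $p_{d',d}$ belong to $\N[q^{-1}]$.
\item[{\rm(ii)}] The structure constants of the canonical basis are positive. In particular, each product $C_iC_d$ is an $\N[q,q^{-1}]$-linear combination of canonical basis elements.
\end{itemize}
\end{conj}

\begin{lem}\label{lem:std}
{\rm(a)} A bar-invariant element $\sum a_dH_d$ with all $a_d\in\Z[q^{-1}]$ equals $\sum a_d^0\,C_d$, where $a_d^0$ is the constant term of $a_d$.

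{\rm(b)} If $\ell(s_id)>\ell(d)$, then
\[
C_iC_d=C_{s_id}+\sum_{\ell(s_id')\leq\ell(d')}\mu(d',d)\,C_{d'},
\]
where $\mu(d',d)$ is the coefficient of $q^{-1}$ in $p_{d',d}$.
\end{lem}

\Proof In (a), the difference of the two elements is bar-invariant and has all its coefficients in $q^{-1}\Z[q^{-1}]$. A nonzero coefficient at a diagram of maximal length would be bar-invariant, which is impossible.

In the three cases of \eqref{act}, the product $C_iH_{d'}$ equals $H_{s_id'}+q^{-1}H_{d'}$, $(q+q^{-1})H_{d'}$ and $H_{s_id'}+qH_{d'}$, respectively. So (b) follows from (a) by taking constant terms. \qed

\section{A canonical basis element of $\B_8(q,z)$}\label{sec:ex}

In this section we consider the diagrams in $I_{3,8}$ which have the bottom row of $e_{(3)}$. We record the top row as a word of length $8$. The ends of the three horizontal edges are marked by the letters $a,b,c$, and the ends of the two vertical edges by $\st$. Words which differ by a renaming of the letters are identified.

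A word $x$ corresponds to two diagrams: $x^0$, whose vertical edges do not cross, and $x^1$, whose vertical edges cross. Put
\[
h(x)=\ell(x^0)=\ell(x^1)-1,\qquad N_x=H_{x^1}+q^{-1}H_{x^0}.
\]
For the word $x_0=aabbcc\st\st$ we have $N_{x_0}=C_7e_{(3)}$.

By Proposition~\ref{prop:act}, the $H_i$ act on the $N_x$ by the formulas \eqref{act}, with $\ell$ replaced by $h$. Here $s_ix=x$ exactly when the symbols in positions $i$ and $i+1$ coincide. Otherwise the rule \eqref{rule} applies, the partner of a star being regarded as $\infty$.

Put $r=q^2$. To a function $f$ on words with values in $\Z[r]$ we attach the element
\[
\langle f\rangle=\sum_x f(x)\,q^{h(x)}N_x .
\]
Then $qC_i\langle f\rangle=\langle\Sigma_if\rangle$, where
\begin{equation}\label{sigma}
\begin{aligned}
(\Sigma_if)(x)&=(1+r)f(x)&&\text{if }\ s_ix=x,\\
(\Sigma_if)(x)=(\Sigma_if)(s_ix)&=f(x)+rf(s_ix)&&\text{if }\ h(s_ix)>h(x).
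\end{aligned}
\end{equation}
Introduce the bar-invariant elements
\[
D_i=C_{i+1}C_i-1,\qquad E_i=D_iC_{i+1}=C_iC_{i+1}C_i-C_i .
\]
We have $q^3E_i\langle f\rangle=\langle\Pi_if\rangle$ with $\Pi_i=\Sigma_i\Sigma_{i+1}\Sigma_i-r\Sigma_i$.

\begin{lem}\label{lem:pi}
Let $O$ be an orbit of the group generated by $s_i$ and $s_{i+1}$ on words, and let $h_0$ be the minimum of $h$ on $O$. The function $\Pi_if$ is constant on $O$, with value
\[
\gamma\sum_{x\in O}f(x)\,r^{h(x)-h_0}.
\]
Here $\gamma=1$ if the symbols in positions $i,i+1,i+2$ are distinct, and $\gamma=1+r$ otherwise.
\end{lem}

\Proof The two expressions for $E_i$ show that $\Pi_if$ lies in the images of both $\Sigma_i$ and $\Sigma_{i+1}$. Hence it is constant on $O$. By \eqref{sigma}, each of these two operators multiplies the sum $\sum_{x\in O}f(x)r^{h(x)}$ by $1+r$. Therefore $\Pi_i$ multiplies it by $(1+r)(1+r+r^2)$. Finally, by \eqref{rule}, the sum $\sum_{x\in O}r^{h(x)-h_0}$ equals $(1+r)(1+r+r^2)$ in the first case and $1+r+r^2$ in the second. \qed

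A word with brackets will stand for the set of all words obtained by permuting the symbols inside each bracket. We write $\ind{S}$ for the indicator function of a set $S$ of words.

\begin{prop}\label{prop:main}
Let $y=\st abacb\st c$ and
\begin{equation}\label{theta}
\Theta=\big(C_1E_2E_4D_6-C_1D_2D_4-C_5D_2D_6\big)\,C_7\in\Hc_8 .
\end{equation}
Then $C_{y^1}=\Theta\,e_{(3)}=q^{-9}\langle p\rangle$, where $p$ is the function in the last column of Table~\ref{tab}.
\end{prop}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c|l}
\text{set of words}&\max h&f&g_1&g_2&p=f-r^2g_1-r^2g_2\\ \hline
{}[a\st][ab][bc][c\st]&9&1&0&0&1\\
{}[ab][a\st][bc][c\st]&8&1&0&0&1\\
{}[ac][ab][b\st][c\st]&8&1&0&0&1\\
{}[ab][ac][b\st][c\st]&7&1&0&0&1\\
aa[b\st][bc][c\st]&6&1+r&0&0&1+r\\
aa[bc][b\st][c\st]&5&1+r&0&0&1+r\\
{}[ab][ac][bc]\st\st&5&(1+r)^2&1&0&1+2r\\
{}[ab][ab][c\st][c\st]&5&(1+r)^2&0&1&1+2r\\
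aabb[c\st][c\st]&3&(1+r)^2&0&1&1+2r\\
{}[ab][ab]cc\st\st&2&(1+r)^3&1+r&1+r&1+3r+r^2-r^3\\
aa[bc][bc]\st\st&2&(1+r)^3&1+r&0&1+3r+2r^2\\
aabbcc\st\st&0&(1+r)^3&1+r&1+r&1+3r+r^2-r^3
\end{array}
\]
\caption{The four functions vanish on all other words.}\label{tab}
\end{table}

\Proof We apply the three terms in the bracket of \eqref{theta} to $N_{x_0}=\langle\delta\rangle$, where $\delta=\ind{x_0}$. Note that if $C_{i+1}v=(q+q^{-1})v$, then
\begin{equation}\label{div}
D_iv=q\,(1+r)^{-1}E_iv .
\end{equation}

{\it The first term.} By Lemma~\ref{lem:pi} and \eqref{div},
\[
D_6N_{x_0}=q^{-2}\langle f_1\rangle,\qquad f_1=\ind{aabbc[c\st\st]}.
\]
Each of the three words in the support of $f_1$ is the lowest word of its orbit under $s_4,s_5$. Hence
\[
f_2:=\Pi_4f_1=(1+r)\,\ind{aab[bcc]\st\st}+\ind{aab[bc\st][c\st]}.
\]
The support of $f_2$ consists of the words
\[
aabbcc\st\st,\qquad aabcbc\st\st,\qquad aabccb\st\st
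\]
and of the three sets
\[
aabb[c\st][c\st],\qquad aabc[b\st][c\st],\qquad aab\st[bc][c\st].
\]
The words $aabcbc\st\st$ and $aabccb\st\st$ lie in the same orbit under $s_2,s_3$. The first is its lowest word, and the second is obtained from it by $s_3$. Every other word in the support is the lowest word of its own orbit. So Lemma~\ref{lem:pi} gives
\[
\begin{aligned}
f_3:=\Pi_2f_2={}&(1+r)^2\,\ind{a[abb]cc\st\st}+(1+r)^2\,\ind{a[abc]bc\st\st}\\
&+(1+r)\,\ind{a[abb][c\st][c\st]}\\
&+\ind{a[abc][b\st][c\st]}+\ind{a[ab\st][bc][c\st]}.
\end{aligned}
\]

Now apply $\Sigma_1$. The words in the support of $f_3$ which begin with $aa$ or with $ab[ab]$ form an $s_1$-stable set on which $f_3$ is $s_1$-invariant. There the value is multiplied by $1+r$. Every other word $x$ in the support satisfies $h(s_1x)>h(x)$ and $f_3(s_1x)=0$, so its value is copied to $s_1x$. Thus $\Sigma_1f_3$ is the function $f$ of Table~\ref{tab}, and
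\[
C_1E_2E_4D_6N_{x_0}=q^{-9}\langle f\rangle .
\]

{\it The second term.} The function $\delta$ is the restriction of $f_1$ to the words ending in $\st\st$. The operators $\Sigma_1,\Pi_2,\Pi_4$ do not move the last two positions. Hence $\Sigma_1\Pi_2\Pi_4\delta$ is the restriction of $f$ to these words, which is $(1+r)^2g_1$. The function $\delta$ is $s_5$-invariant, and $\Pi_4\delta=(1+r)\ind{aa[bbcc]\st\st}$ is $s_3$-invariant. So \eqref{div} applies twice and gives
\[
C_1D_2D_4N_{x_0}=q^{-5}\langle g_1\rangle .
\]

{\it The third term.} The function $f_1$ is $s_3$-invariant, and
\[
\Pi_2f_1=(1+r)\,\ind{a[abb]c[c\st\st]}.
\]
By \eqref{sigma},
\[
\Sigma_5\,\ind{a[abb]c[c\st\st]}
=(1+r)\,\ind{a[abb]cc\st\st}+\ind{a[abb][c\st][c\st]}=g_2 .
\]
Using \eqref{div} once more, we get
\[
C_5D_2D_6N_{x_0}=q^{-5}\langle g_2\rangle .
\]

Combining the three terms, we find that $\Theta e_{(3)}=q^{-9}\langle p\rangle$. This element is bar-invariant, and the coefficient of $N_x$ in it is $q^{h(x)-9}p(x)$.

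Each set in Table~\ref{tab} is an orbit under $s_1,s_3,s_5,s_7$. By \eqref{rule}, its highest word is the one in which the partners decrease inside each bracket, and this gives the second column. The highest word of the first set is $y$. The table shows that
\[
2\deg_r p(x)<9-h(x)
\]
for every $x\neq y$ in the support of $p$. Hence the coefficient of $H_{y^1}$ is $1$ and all the other standard coefficients lie in $q^{-1}\Z[q^{-1}]$. Lemma~\ref{lem:std}(a) completes the proof. \qed

As a check on the table, the sums $\sum_xf(x)r^{h(x)}$ and $\sum_xg_j(x)r^{h(x)}$ equal $(1+r)^3(1+r+r^2)^3$ and $(1+r)(1+r+r^2)^2$, as the proof of Lemma~\ref{lem:pi} predicts.

\section{Failure of positivity}\label{sec:neg}

Let $x=abbacc\st\st$, so that $h(x)=2$. The edges of the diagrams $y^1$ and $x^1$ which meet the top row are
\[
\begin{aligned}
y^1:&\quad\{2,4\},\ \{3,6\},\ \{5,8\},\ \{1,8'\},\ \{7,7'\},\\
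x^1:&\quad\{1,4\},\ \{2,3\},\ \{5,6\},\ \{7,8'\},\ \{8,7'\}.
\end{aligned}
\]
By Proposition~\ref{prop:main},
\begin{equation}\label{neg}
p_{x^1,y^1}=-q^{-1}+q^{-3}+3q^{-5}+q^{-7}.
\end{equation}

The next theorem is our main result.

\begin{thm}\label{thm:neg}
Suppose that $k\geq3$, $n\geq\max(8,2k)$ and $(n,k)\neq(8,4)$. Then there are diagrams $d',d\in I_{k,n}$ and an index $i$ such that
\[
p_{d',d}=-q^{-1}+q^{-3}+3q^{-5}+q^{-7}
\]
and the coefficient of $C_{d'}$ in $C_iC_d$ equals $-1$. In particular, both parts of Conjecture~\ref{conj} are false for every $n\geq8$.
\end{thm}

\Proof For $(n,k)=(8,3)$ take $d=y^1$, $d'=x^1$ and $i=2$. We have $\ell(s_2d)>\ell(d)$ and $s_2d'=d'$. So the claim follows from \eqref{neg} and Lemma~\ref{lem:std}(b).

In the general case define an integer $m\geq0$ and a diagram $d_0$ by
\[
\begin{array}{lll}
m=2k-6,&d_0=e_{(k)}&\text{if }\ n\geq2k+2,\\
m=n-9,&d_0=s_{m+8}\,e_{(k)}&\text{if }\ n=2k+1,\\
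m=n-10,&d_0=s_{m+8}\,e_{(k)}&\text{if }\ n=2k.
\end{array}
\]
Let $\Sym_8$ and $\Hc_8$ act through the top vertices $m+1,\dots,m+8$. In $d_0$, the first six of these vertices are joined in adjacent pairs, and the last two satisfy
\[
m+8<d_0(m+7)<d_0(m+8).
\]
Rename these two partners $7'$ and $8'$. This identifies the orbit $\Sym_8d_0$ with the set of diagrams of Section~\ref{sec:ex}, and $d_0$ with $e_{(3)}$. By \eqref{rule} and \eqref{act}, the identification preserves differences of lengths and the action of $\Hc_8$.

Let $d$ and $d'$ correspond to $y^1$ and $x^1$. Then $\Theta H_{d_0}$ has the coefficients computed in Proposition~\ref{prop:main}. If $d_0=e_{(k)}$, this element is bar-invariant and hence equals $C_d$.

In the other two cases consider the bar-invariant element
\[
\Theta\,C_{m+8}\,e_{(k)}=\Theta H_{d_0}+q^{-1}\Theta e_{(k)}.
\]
The second summand lies in $\mathcal Z=\Hc_8e_{(k)}$. This module is the $\A$-span of the $H_u$ with $u\in\Sym_8e_{(k)}$, an orbit disjoint from $\Sym_8d_0$. It is bar-stable, so it contains the corresponding elements $C_u$. By descending induction on $\ell(u)$, we can subtract bar-invariant multiples of these $C_u$ so that all coefficients in $\mathcal Z$ lie in $q^{-1}\Z[q^{-1}]$. By Lemma~\ref{lem:std}(a) the result is $C_d$. Its coefficients on $\Sym_8d_0$ have not changed.

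Thus $p_{d',d}$ is given by \eqref{neg} in all cases, and Lemma~\ref{lem:std}(b) applies with $i=m+2$. \qed

\begin{cor}
For $n\geq8$ there is no choice of signs $\varepsilon_d=\pm1$ for which the basis $\{\varepsilon_dC_d\}$ satisfies part {\rm(ii)} of Conjecture~\ref{conj}.
\end{cor}

\Proof Suppose that such signs exist. The relation $C_i^2=(q+q^{-1})C_i$ shows that $C_i$ has sign $+1$. If $\ell(s_iu)>\ell(u)$, then $C_{s_iu}$ occurs in $C_iC_u$ with coefficient $1$, so $\varepsilon_{s_iu}=\varepsilon_u$. Hence $\varepsilon$ is constant on each left $\Sym_n$-orbit. The diagrams $d$ and $d'$ of Theorem~\ref{thm:neg} lie in the same orbit, so the structure constant $-1$ is unchanged. \qed

\begin{cor}
Every negative integer occurs as a coefficient of some polynomial $p_{d',d}$.
\end{cor}

\Proof By Polo's theorem~\cite{p}, every polynomial in $1+r\N[r]$ is a Kazhdan--Lusztig polynomial of a symmetric group. Given $N\geq1$, choose $n$ and permutations $u\leq w$ of $\{9,\dots,n\}$ with $P_{u,w}(r)=1+Nr^4$.

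Regard $x^1$ and $y^1$ as $n$-diagrams by adding vertical edges on the right. For every permutation $v$ of $\{9,\dots,n\}$ and every $d\in\Sym_8e_{(3)}$ we have $H_vH_d=H_{vd}$ by \eqref{rule} and \eqref{act}. So Lemma~\ref{lem:std}(a) gives $C_wC_{y^1}=C_{wy^1}$. The coefficient of $H_{ux^1}$ in this element is a power of $q$ times
\[
(1+3r+r^2-r^3)(1+Nr^4).
\]
The coefficient of $r^7$ in this product is $-N$. \qed

\section{The dual canonical basis}\label{sec:dual}

Replacing $q^{-1}\Z[q^{-1}]$ by $q\Z[q]$ in Proposition~\ref{prop:can} gives a second bar-invariant basis
\[
C'_d=H_d+\sum_{d'}p'_{d',d}\,H_{d'},\qquad p'_{d',d}\in q\Z[q].
\]
We call it the {\it dual canonical basis}. For the Hecke algebra, the two bases are exchanged by the substitution $q\mapsto-q^{-1}$. This symmetry is broken in $\B_n(q,z)$ by the relation $H_1e=qe$. The following theorem shows that it is the dual basis which retains the sign property.

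\begin{thm}\label{thm:dual}
For all $n$, $k$ and $d',d\in I_{k,n}$ we have
\[
(-1)^{\ell(d)-\ell(d')}\,p'_{d',d}\in\N[q].
\]
\end{thm}

\Proof We first reverse the order on diagrams, and then realize the resulting module geometrically.

Let $\J$ be the $\A$-span of the $H_d$ with $d\in I_{k,n}$. For a simple reflection $s$ of $\Sym_n\times\Sym_n$, let $h_s$ be the matrix of the corresponding left or right multiplication on $\J$. Let $\J^-$ be the free $\A$-module with basis $F_d$, $d\in I_{k,n}$. Let $h_s^-$ be the matrix on $\J^-$ given by \eqref{act} with $\ell$ replaced by $-\ell$. The matrices $h_s$ and $h_s^-$ are symmetric, and applying the bar involution to the entries of $h_s$ gives $(h_s^-)^{-1}$.

Write $\overline{H_d}=\sum R_{d',d}H_{d'}$. Then $h_sR=Rh_s^-$, and hence $R^{T}h_s=h_s^-R^{T}$. So the antilinear map $\psi(v)=R^{T}\bar v$ on $\J^-$ commutes with every $h_s^-+q^{-1}$.

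By \eqref{rule}, there is exactly one diagram $d_{\max}$ whose length is not increased by any $s$. Therefore $F_{d_{\max}}$ generates $\J^-$. It is fixed by $\psi$, since $R$ is unitriangular. These two properties determine $\psi$.

Put $t=n-2k$ and $G={\rm GL}_n(\C)\times{\rm GL}_n(\C)$. Let $B\subset G$ be the standard Borel subgroup, and let $\mathcal P\supset B$ be the parabolic subgroup with Levi factor $L=({\rm GL}_t\times{\rm GL}_{2k})^2$. Let $Y_0$ be the $L$-variety of triples consisting of a nondegenerate alternating form on each of the two copies of $\C^{2k}$ and a nondegenerate pairing between the two copies of $\C^t$. Set $Y=G\times_{\mathcal P}Y_0$.

The Borel orbits on nondegenerate alternating forms are indexed by perfect matchings. The codimension of an orbit is the number of crossings plus twice the number of nestings; see \cite{rs}. The Borel orbits on pairings are the Bruhat cells, with codimension equal to the number of inversions. So the Borel orbits on $Y_0$ are indexed by the diagrams whose vertical edges occupy the first $t$ vertices of each row.

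Every diagram in $I_{k,n}$ is obtained uniquely from one of these by a shuffle $w$ of the two rows, which lowers its length by $\ell(w)$. The description of orbits under parabolic induction \cite[Section~1]{br} now gives the following facts, where $P_s\supset B$ is the minimal parabolic subgroup attached to $s$.
\begin{itemize}
\item The $B$-orbits $O_d$ on $Y$ are indexed by $d\in I_{k,n}$. Their stabilizers are connected, and $\dim O_d+\ell(d)$ does not depend on $d$.
\item If $sd=d$, then $P_sO_d=O_d$.
\item If $sd\neq d$, then $P_sO_d=O_d\sqcup O_{sd}$. For a point $o$ of this set, the points $Bg$ of the projective line $B\backslash P_s$ such that $go$ lies in the larger orbit form an affine line.
\end{itemize}

We use $B$-equivariant mixed Hodge modules on $Y$; see \cite{sa}. Let $j_d:O_d\to Y$ be the inclusion. Since the stabilizers are connected, the Grothendieck group is free over that of mixed Hodge structures, with basis $[j_{d!}\Q]$. Extend scalars by sending a Hodge structure $V$ to $\sum_j\dim{\rm Gr}^W_jV\cdot q^j$. We identify the result with $\J^-$ by
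\[
[j_{d!}\Q]=q^{\dim O_d}F_d .
\]

Let $\pi_s:[B\backslash Y]\to[P_s\backslash Y]$ be the projection. By the facts above, the functor $\pi_s^*\pi_{s!}$ acts as $qh_s^-+1$. The map $\pi_s$ is smooth and proper of relative dimension one. So Verdier duality induces an antilinear map commuting with $h_s^-+q^{-1}$. It fixes $F_{d_{\max}}$, because $O_{d_{\max}}$ is smooth and closed. Hence it equals $\psi$.

Let ${\rm IC}_d$ be the intersection cohomology module of $\overline{O_d}$, and write
\[
\Gamma_d:=(-q)^{-\dim O_d}\,[{\rm IC}_d]=\sum_uK_{u,d}\,F_u .
\]
This element is fixed by $\psi$, and $K_{d,d}=1$. For $u\neq d$, the stalk cohomology of ${\rm IC}_d[-\dim O_d]$ along $O_u$ lies in degrees $i<\dim O_d-\dim O_u$, and in degree $i$ it has weights at most $i$. Therefore $K_{u,d}\in q^{-1}\Z[q^{-1}]$ for $u\ne d$, and the matrix $K$ is unitriangular.

The relation $R^{T}\overline K=K$ gives $R\,(K^{T})^{-1}=(\overline K{}^{\,T})^{-1}$. So the columns of $(\overline K{}^{\,T})^{-1}$ are bar-invariant elements of $\J$ whose off-diagonal coefficients lie in $q\Z[q]$. By uniqueness they are the elements $C'_d$. In other words, $\overline{p'_{d',d}}$ is the coefficient of $\Gamma_d$ in $F_{d'}$.

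Finally, $O_{d'}$ is an orbit of a connected solvable group, so it is an affine variety. Hence $j_{d'!}\Q[\dim O_{d'}]$ is a single mixed Hodge module. Its composition factors have the form ${\rm IC}_d\otimes V$ with $V$ a pure Hodge structure. Thus
\[
(-1)^{\dim O_{d'}}F_{d'}\in\sum_d\N[q,q^{-1}]\,(-1)^{\dim O_d}\,\Gamma_d .
\]
Since $\dim O_{d'}-\dim O_d=\ell(d)-\ell(d')$, the theorem follows. \qed

\end{document}
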